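\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Rad}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stability for the Radon transform with restricted data]{An elementary proof of stability for the Radon transform with restricted data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the logarithmic stability estimate of Caro, Dos Santos Ferreira and Ruiz for the Radon transform of a function supported in a half-space. It uses Fourier inversion, Cauchy's theorem on a semicircle and Taylor's formula. It also yields the optimal power of the logarithm, on a ball whose radius does not depend on the angular aperture of the data.
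\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives an elementary proof of a stability estimate for the Radon transform when only the hyperplanes close to a given one are measured. The estimate is the main result of Caro, Dos Santos Ferreira and Ruiz \cite{CDR}, who call it a quantitative Helgason--Holmgren theorem. They apply it to Calder\'on's problem with partial data, and it was later used for the magnetic Schr\"odinger operator in \cite{PM}.

Let $n\ge2$. For $f\in L^1(\R^n)$ and $y_0\in\R^n$, let $\Rad_{y_0}f(s,\omega)$ be the integral of $f$ over the hyperplane $\langle x-y_0,\omega\rangle=s$, and write $\Rad=\Rad_0$. The measurements are the values of $\Rad_{y_0}f$ on $(-\alpha,\alpha)\times\Gamma$, where
\[
 \Gamma=\{\omega\in\Sph^{n-1}:\langle\omega,\omega_0\rangle^2>1-\beta^2\},
 \qquad \omega_0\in\Sph^{n-1},\quad \alpha>0,\quad 0<\beta\le1 .
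\]
We denote by $E$ the union of the measured hyperplanes. The a priori bounds involve the quantities
\begin{align*}
 \|f\|_X&=\int_\R(1+|s|)^n\|\Rad f(s,\cdot)\|_{L^1(\Sph^{n-1})}\,\dd s,\\
 [f]_{\lambda,p}&=\bigg(\int_{\R^n}\frac{\|f-f(\cdot-y)\|_{L^p(\R^n)}^p}{|y|^{n+\lambda p}}\,\dd y\bigg)^{1/p}.
\end{align*}

\begin{thm}[Caro, Dos Santos Ferreira and Ruiz {\cite[Theorem 2.5]{CDR}}]\label{th:CDR}
Let $M\ge1$, $1\le p<\infty$ and $0<\lambda<1/p$. Suppose that
\begin{itemize}
\item[(a)] $\mathbf 1_Eq\in L^1(\R^n)$ and $\|q\|_{L^\infty(E)}+\|\mathbf 1_Eq\|_X<M$;
\item[(b)] $y_0\in\supp q\subset\{x:\langle x-y_0,\omega_0\rangle\le0\}$;
\item[(c)] $[\mathbf 1_Eq]_{\lambda,p}<M$.
\end{itemize}
Let $G$ be the open ball with centre $y_0$ and radius $\alpha/(8\cosh(8\pi/\beta))$, and put
\[
 I=\int_{-\alpha}^{\alpha}(1+|s|)^n\|\Rad_{y_0}q(s,\cdot)\|_{L^1(\Gamma)}\,\dd s .
\]
Then, with a constant $C$ depending only on $n,M,|G|,\alpha,\beta,\lambda$,
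\begin{equation}\label{eq:CDR}
 \|q\|_{L^p(G)}\le C\,|\log I|^{-\lambda/2}.
\end{equation}
\end{thm}

There are two established approaches to local results of this kind. The first is analytic microlocal analysis, used for support theorems by Boman and Quinto \cite{BQ}. The proof in \cite{CDR} makes this approach quantitative. It expresses the Segal--Bargmann transform of $q$ through $\Rad q$, and estimates the resulting kernel separately in even and odd dimensions. It then carries the smallness from a complex region to real points by comparing a subharmonic function with a harmonic barrier, as in Kashiwara's Watermelon theorem.

The second approach is the method of moments of Strichartz \cite{St}. Andersson and Boman \cite{AB} made it quantitative for H\"older functions in the plane supported above a parabola, and also treated some weighted transforms. Their argument uses the fact that the measured lines meet the support in a bounded set. In Theorem~\ref{th:CDR} the support may be an entire half-space, and $q$ need not have moments of high order.

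We shall deduce Theorem~\ref{th:CDR} from the following stronger statement, which we prove directly.

\begin{thm}\label{th:main}
Let $1\le p<\infty$, $0<\lambda<1$ and $M>0$. Suppose that $f\in L^1(\R^n)$ vanishes almost everywhere on $\{x:\langle x-y_0,\omega_0\rangle>0\}$, and that
\[
 \|\Rad f\|_{L^1(\R\times\Sph^{n-1})}\le M,\qquad [f]_{\lambda,p}\le M .
\]
Put $\eps=\|\Rad_{y_0}f\|_{L^1((-\alpha,\alpha)\times\Gamma)}$. Then
\begin{equation}\label{eq:main}
 \|f\|_{L^p(B(y_0,\alpha/10))}\le
 C_nM\Big(\alpha^{\frac np-n}+(\alpha/\beta)^\lambda\Big)\Big(1+\log\frac M\eps\Big)^{-\lambda},
\end{equation}
where $C_n$ depends only on $n$, and the right-hand side is read as $0$ if $\eps=0$.
\end{thm}

Thus the exponent is doubled and the radius no longer depends on $\beta$. Neither the $L^\infty$ bound nor the weight in $\|\cdot\|_X$ is needed. For $\beta<1$ the exponent $\lambda$ is optimal (Remark~\ref{rem:sharp}).

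The idea is to average $f$ over an ellipsoid which is thin in the direction $\omega_0$ and wide in the other directions. The average $u$ still vanishes on a half-space, so by Taylor's formula it suffices to bound a single derivative of $u$ of high order. The inversion formula writes this derivative as an integral of $\Rad f$. A hyperplane which is not measured is either far from $y_0$, or has a normal along which the ellipsoid is wide. In both cases its contribution is exponentially small, by one elementary inequality which does not see the parity of $n$.

The individual devices are classical. The inversion formula is used in the form of the plane wave decomposition, for which see \cite{J}. The weight $(1-|y|^2)_+^N$ is Landau's kernel \cite{L}, and the change of contour in Lemma~\ref{lem:kernel} is akin to the passage from Schl\"afli's to Laplace's integral for Legendre functions \cite[Chapter XV]{WW}. Matching the cutoff to the number of derivatives is the idea behind Ehrenpreis cutoffs, see \cite[\S8.4]{H}. Repeated integration from the side where the function vanishes is used in \cite{AB}. The final balance between a mollification error and an amplified data error is as in \cite{CDR,AB}. No result of these works is needed in the proof.

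Section~\ref{sec:radon} contains the proof of Theorem~\ref{th:main}. In Section~\ref{sec:appl} we deduce Theorem~\ref{th:CDR} and discuss optimality.

\section{Stability from data near a hyperplane}\label{sec:radon}

Throughout this section $f$ is as in Theorem~\ref{th:main}, and $C$ denotes constants depending only on $n$. A rigid motion preserves the hypotheses, so we take $y_0=0$ and $\omega_0=e_n$. Writing $x=(x',x_n)$, we then have $f=0$ for $x_n>0$ and $\Gamma=\{\omega:|\omega'|<\beta\}$. Set
\[
 r=\frac{\alpha}{10},\qquad Ly=\Big(\frac\alpha\beta\,y',\ r\,y_n\Big).
\]
Given an integer $N>n$ and an entire function $P$ on $\C^n$, both to be chosen later, we define on $\R^n$
\begin{equation}\label{eq:u}
 \Phi(y)=(1-|y|^2)_+^N\,P(y),\qquad u(x)=\int_{\R^n}f(x-Ly)\,\Phi(y)\,\dd y .
\end{equation}
We write $\|P\|$ for the maximum of $|P|$ on the closed unit ball of $\C^n$.

\subsection{An estimate for the kernel}

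\begin{lem}\label{lem:kernel}
If $v\in\R^n\setminus\{0\}$ and $z\in\C$ with $\im z>0$, then
\[
 \bigg|\int_{\R^n}\frac{\Phi(y)\,\dd y}{(z-\langle v,y\rangle)^N}\bigg|
 \le C\,\|P\|\bigg(\frac{2}{\max(|z|,|v|)}\bigg)^N .
\]
\end{lem}

\begin{proof}
We integrate first along the chords of the unit ball parallel to $\nu=v/|v|$. For $b\perp\nu$ with $|b|<1$, put $\ell=(1-|b|^2)^{1/2}$. The chord through $b$ contributes
\[
 \int_{-\ell}^{\ell}\bigg(\frac{\ell^2-t^2}{z-|v|t}\bigg)^NP(b+t\nu)\,\dd t .
\]
The integrand is holomorphic near $\{\im t\le0\}$, so we may move the path to the semicircle $t=\ell\e^{-i\theta}$, $0\le\theta\le\pi$. There $|b+t\nu|=1$ and $|\ell^2-t^2|=2\ell^2\sin\theta$.

The points $z$ and $w=|v|t$ lie on opposite sides of the real axis, whence $|z-w|\ge|w|\sin\theta$. Their distance is unchanged if we exchange their moduli and keep their arguments, so that also $|z-w|\ge|z|\sin\theta$. As $|w|=\ell|v|$ and $\ell\le1$, we get
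\[
 |z-w|\ge\ell\max(|z|,|v|)\sin\theta .
\]
The integrand is therefore at most $\|P\|\,(2/\max(|z|,|v|))^N$ in modulus, on a path of length at most $\pi$. It remains to integrate in $b$.
\end{proof}

\subsection{From the Radon transform to the averages}

\begin{prop}\label{prop:u}
For $|x|<r$ we have
\[
 |u(x)|\le C\alpha^{-n}N^n\|P\|\,\big(4^N\eps+2^{-N}M\big).
\]
\end{prop}

\begin{proof}
Put $m=N-n$. Since $\Phi\in C_c^{N-1}(\R^n)$, the function $u$ is of class $C^m$, and $\partial_n^mu$ is bounded and integrable. Moreover $\widehat u(\xi)=\widehat f(\xi)\widehat\Phi(L\xi)$, where $\widehat f(\xi)=\int\e^{-i\langle x,\xi\rangle}f(x)\,\dd x$. Fourier inversion with Abel summation gives, at every point,
\[
 \partial_n^mu(x)=\lim_{\eta\downarrow0}\frac1{(2\pi)^n}\int_{\R^n}
 \e^{i\langle x,\xi\rangle-\eta|\xi|}(i\xi_n)^m\,\widehat f(\xi)\,\widehat\Phi(L\xi)\,\dd\xi .
\]
We pass to polar coordinates $\xi=\sigma\omega$ and insert
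\[
 \widehat f(\sigma\omega)=\int_\R\e^{-i\sigma s}\Rad f(s,\omega)\,\dd s,\qquad
 \widehat\Phi(\sigma L\omega)=\int_{\R^n}\e^{-i\sigma\langle L\omega,y\rangle}\Phi(y)\,\dd y .
\]
The factor $\e^{-\eta\sigma}$ makes the multiple integral absolutely convergent. We integrate first in $\sigma$, using $\int_0^\infty\sigma^{N-1}\e^{i\sigma\zeta}\,\dd\sigma=i^N(N-1)!\,\zeta^{-N}$ for $\im\zeta>0$. With $z=\langle x,\omega\rangle-s+i\eta$, the expression under the limit becomes
\[
 \frac{i^N(N-1)!}{(2\pi)^n}\int_{\Sph^{n-1}}\int_\R(i\omega_n)^m\,\Rad f(s,\omega)
 \int_{\R^n}\frac{\Phi(y)\,\dd y}{(z-\langle L\omega,y\rangle)^N}\,\dd s\,\dd\omega .
\]
For $|x|\le2r$ we have $|z|\ge|s|-2r$, and Lemma~\ref{lem:kernel} yields
\[
 |\partial_n^mu(x)|\le C(N-1)!\,\|P\|\int_{\Sph^{n-1}}\int_\R
 \frac{2^N|\Rad f(s,\omega)|}{\max(|s|-2r,|L\omega|)^N}\,\dd s\,\dd\omega .
\]
The maximum is always at least $|L\omega|\ge r$. Outside $(-\alpha,\alpha)\times\Gamma$ it is at least $8r$: either $|s|\ge\alpha=10r$, or $|\omega'|\ge\beta$ and then $|L\omega|\ge\alpha$. Hence
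\begin{equation}\label{eq:der}
 |\partial_n^mu(x)|\le C(N-1)!\,\|P\|\,\big((2/r)^N\eps+(4r)^{-N}M\big),\qquad |x|\le2r .
\end{equation}

By \eqref{eq:u} and the support condition, $u$ vanishes for $x_n\ge r$. If $|x|<r$, the segment from $(x',r)$ to $x$ has length less than $2r$ and lies in $B(0,2r)$. Taylor's formula along this segment gives
\[
 |u(x)|\le\frac{(2r)^m}{m!}\sup_{B(0,2r)}|\partial_n^mu| .
\]
The claim now follows from \eqref{eq:der}, since $(N-1)!/m!\le N^n$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}

We choose $P$ so that $\Phi$ is an approximate identity at scale $1/N$. Fix an even function $\chi\ge0$ in $C_c^\infty(B(0,1/4))$ with integral $1$, and let $K=\widehat\chi^{\,2}$. Then $K$ is entire, $K(0)=1$ and $|K(z)|\le\e^{|z|/2}$. On $\R^n$ it is a nonnegative Schwartz function. Take
\[
 P(z)=c_NN^nK(Nz),
\]
with $c_N$ such that $\int\Phi=1$. As $(1-N^{-2})^N\ge1-1/N\ge1/2$, we have
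\[
 c_N^{-1}=\int_{\R^n}\Big(1-\frac{|y|^2}{N^2}\Big)_+^NK(y)\,\dd y\ge\frac12\int_{|y|\le1}K(y)\,\dd y ,
\]
so $c_N\le C$. Consequently $\Phi\ge0$ and
\begin{equation}\label{eq:Phi}
 \|P\|\le CN^n\e^{N/2},\qquad
 \int|y|^\lambda\Phi(y)\,\dd y\le\frac{c_N}{N^\lambda}\int(1+|y|)K(y)\,\dd y\le\frac C{N^\lambda}.
\end{equation}

Next we recall the standard bound for $\Omega(h)=\|f-f(\cdot-h)\|_{L^p}$. For $h\ne0$, the ball $D=B(h/2,|h|/2)$ lies in $\{|y|\le|h|\}$ and is invariant under $y\mapsto h-y$. Averaging the inequality $\Omega(h)\le\Omega(y)+\Omega(h-y)$ over $y\in D$ and using H\"older's inequality, we find
\[
 \Omega(h)\le2\bigg(\frac1{|D|}\int_D\Omega(y)^p\,\dd y\bigg)^{1/p}
 \le2\bigg(\frac{|h|^{n+\lambda p}}{|D|}\bigg)^{1/p}[f]_{\lambda,p}\le CM|h|^\lambda .
\]
Since $|Ly|\le(\alpha/\beta)|y|$, Minkowski's inequality and \eqref{eq:Phi} give
\begin{equation}\label{eq:approx}
 \|f-u\|_{L^p(\R^n)}\le\int\Omega(Ly)\Phi(y)\,\dd y\le CM(\alpha/\beta)^\lambda N^{-\lambda}.
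\end{equation}
On the other hand $\sqrt\e<2$, so that $N^{2n}\e^{N/2}2^{-N}\le C/N\le CN^{-\lambda}$. Proposition~\ref{prop:u} and \eqref{eq:Phi} therefore give
\begin{equation}\label{eq:small}
 \|u\|_{L^p(B(0,r))}\le C\alpha^{\frac np-n}\big(8^N\eps+M\big)N^{-\lambda}.
\end{equation}

We add \eqref{eq:approx} and \eqref{eq:small}. If $\eps=0$, let $N\to\infty$. Otherwise $0<\eps\le M$, and we take $N=n+1+\lfloor\log_8(M/\eps)\rfloor$. Then $8^N\eps\le8^{n+1}M$ and $3N\ge1+\log(M/\eps)$, and \eqref{eq:main} follows. \qed

\section{Application: the estimate of Caro, Dos Santos Ferreira and Ruiz}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{th:CDR}]
The function $f=\mathbf 1_Eq$ satisfies the hypotheses of Theorem~\ref{th:main}, because $\|\Rad f\|_{L^1}\le\|f\|_X$. It agrees with $q$ on every measured hyperplane, and on $G\subset B(y_0,\alpha/10)\subset E$. Hence $\eps\le I\le(1+\alpha)^nM$. By (a) we also have
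\begin{equation}\label{eq:trivial}
 \|q\|_{L^p(G)}\le M|G|^{1/p}\le M\max(1,|G|).
\end{equation}
If $I\ge1$, then $|\log I|\le\log((1+\alpha)^nM)$, and \eqref{eq:CDR} follows from \eqref{eq:trivial}.

If $I<1$, then $\log(M/\eps)\ge|\log I|$ since $M\ge1$. We take the geometric mean of \eqref{eq:main} and the first bound in \eqref{eq:trivial}. Since
\[
 \alpha^{\frac12(\frac np-n)}\le\alpha^{-n}+\beta^{-n},\qquad
 (\alpha/\beta)^{\lambda/2}\le\alpha^\lambda+\beta^{-n},
\]
we obtain
\begin{equation}\label{eq:explicit}
 \|q\|_{L^p(G)}\le C_nM\max\big(1,|G|^{1/p}\big)\big(\alpha^{-n}+\beta^{-n}+\alpha^\lambda\big)|\log I|^{-\lambda/2}.
\end{equation}
This proves \eqref{eq:CDR}, because $|G|^{1/p}\le\max(1,|G|)$.
\end{proof}

\begin{rem}
The constant in \eqref{eq:explicit} is the explicit one displayed after Theorem 2.5 in \cite{CDR}, without its factor $1+|y_0|$. A constant linear in $M$ cannot serve for arbitrarily large $I$, as one sees by replacing $(q,M)$ with $(tq,tM)$ and letting $t\to\infty$.
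\end{rem}

\begin{rem}\label{rem:sharp}
If $\beta<1$, the exponent $\lambda$ in \eqref{eq:main} cannot be increased. To see this, we insert Ehrenpreis cutoffs in the oscillating example of \cite[\S1.1]{AB}. For a general study of such instabilities, see \cite{KRS}.

In the coordinates of Section~\ref{sec:radon}, fix a ball $B(x_0,3\rho)\subset B(0,r)\cap\{x_n<0\}$. Let $\chi_k$ be the convolution of $\mathbf 1_{B(x_0,2\rho)}$ with $k$ copies of a standard mollifier supported in $B(0,\rho/k)$. Then $0\le\chi_k\le\mathbf 1_{B(x_0,3\rho)}$ and $\chi_k=1$ on $B(x_0,\rho)$. Placing one derivative on each copy gives $|\partial_v^j\chi_k|\le(Ak)^j$ for $j\le k$ and all unit vectors $v$, with $A$ independent of $k$. Put
\[
 f_k(x)=k^{-\lambda}\e^{i\tau kx_1}\chi_k(x),\qquad \tau=\e A\,(1-\beta^2)^{-1/2}.
\]
With implied constants independent of $k$, we have $\|f_k\|_{L^1}\lesssim1$ and
\[
 \|f_k-f_k(\cdot-y)\|_{L^p}\lesssim k^{-\lambda}\min(1,k|y|).
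\]
So the a priori bounds of Theorem~\ref{th:main} hold uniformly in $k$. For $\omega\in\Gamma$ there is a unit vector $v\perp\omega$ with $v_1=(1-\omega_1^2)^{1/2}\ge(1-\beta^2)^{1/2}$. Integrating by parts $k$ times along $v$ gives
\[
 |\Rad f_k(s,\omega)|\lesssim\Big(\frac A{\tau v_1}\Big)^k\le\e^{-k}.
\]
Thus $\eps\lesssim\e^{-k}$, whereas $\|f_k\|_{L^p(B(0,r))}\gtrsim k^{-\lambda}$.
\end{rem}

\end{document}
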